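\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\title{A SHORT PROOF OF THE SPHERE THEOREM FOR MANIFOLDS WITH PINCHED SCALAR CURVATURE\footnote{2020 Mathematics Subject Classification. 53C20; 53E20.
\newline\indent Keywords: Sphere theorem, scalar curvature, curvature operator, Jacobi operator, Ricci flow.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the differentiable sphere theorem of Gu and Xu for compact manifolds with $R_0>\sigma_nK_{\max}$ or $K_{\min}>\eta_nR_0$, where $R_0$ is the normalized scalar curvature. We show that the first condition makes the curvature operator 2-positive and that the second makes it positive. Both facts come from one inequality, obtained by averaging a product of Jacobi operators. The sphere theorem then follows from the theorem of B\"ohm and Wilking, without Berger's inequality and without the theory of isotropic curvature. A variant of the average shows that the weaker condition $K_{\min}>\frac{n(n-1)}{n^2-n+12}R_0$ already forces a positive curvature operator, which strengthens a recent theorem of Ge.
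\end{abstract}

\section{Introduction}

Since the work of Rauch, Berger and Klingenberg, geometers have asked which pinching conditions on curvature single out the sphere. Hamilton \cite{H1} brought the Ricci flow into this subject. A curvature operator is called \emph{2-positive} if the sum of its two smallest eigenvalues is positive. The following convergence theorem is due to Hamilton \cite{H1} for $n=3$, to Hamilton \cite{H2} and Chen \cite{Chen} for $n=4$, and to B\"ohm and Wilking in general. It is the only result on which our proofs rely. Throughout, manifolds are connected and have no boundary.

\medskip\noindent
\textbf{Theorem A (\cite[Theorem 1]{BW}).} \emph{On a compact manifold of dimension $n\ge3$, the normalized Ricci flow takes any metric with 2-positive curvature operator to a limit metric of constant positive sectional curvature.}

\medskip
Write $K_{\min}(p)$ and $K_{\max}(p)$ for the extreme sectional curvatures at a point $p$, and $R_0$ for the scalar curvature divided by $n(n-1)$. Yau \cite[Problem 12]{Yau} asked for a sphere theorem in which $R_0$ takes the place of $K_{\max}$. Gu and Xu gave the following partial answer.

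\medskip\noindent
\textbf{Theorem B (\cite[Theorem 1.1]{GX}).} \emph{For $n\ge3$ put
$$\sigma_3=\frac13,\qquad \sigma_n=1-\frac{12}{5n(n-1)}\ \ (n\ge4),\qquad \eta_n=1-\frac{6}{n^2-n+6}.$$
A compact Riemannian manifold $M^n$ is diffeomorphic to a spherical space form, and hence to $S^n$ when simply connected, provided that\\
$(i)$ $R_0>\sigma_nK_{\max}$ at every point, or\\
$(ii)$ $K_{\min}>\eta_nR_0$ at every point.}

\medskip
For $n\ge4$, their proof estimates the curvature on orthonormal four-frames by Berger's inequality. It then applies Brendle's convergence theorem \cite{Br} for manifolds $M$ such that $M\times\mathbb R$ has positive isotropic curvature. Later improvements of the constants also go through isotropic curvature. Cui and Sun \cite{CS} replaced the number $\frac{12}5$ in $(i)$ by $24(\sqrt{10}-3)$. Li \cite{Li} derived positive isotropic curvature from a condition weaker than $(ii)$. Under Li's condition, Ge combined a four-frame inequality of Ni and Wilking \cite{NW} with the convergence theorem of Brendle and Schoen \cite{BS} to obtain the next result.

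\medskip\noindent
\textbf{Theorem C (\cite[Theorem 1.5 and Corollary 1.6]{Ge}).} \emph{A compact Riemannian manifold of dimension $n\ge4$ with $K_{\min}>\frac{n(n-1)}{n^2-n+12}R_0$ has positive complex sectional curvature and is diffeomorphic to a spherical space form.}

\medskip
With Yau's conjectured constant $\frac{n-1}{n+2}$, Li, Matinpour and Petersen \cite{LMP} have proved that the intermediate Betti numbers vanish; see also \cite{Ge,Zh}.

We show here that isotropic curvature is not needed for Theorem B, because its hypotheses control the spectrum of the curvature operator directly. In Section 3 we prove it in the following stronger form.

\medskip\noindent
\textbf{Theorem 1.1.} \emph{Let $M^n$, $n\ge3$, be a compact Riemannian manifold.\\
$(i)$ If $R_0>\sigma_nK_{\max}$ pointwise, then the curvature operator is 2-positive.\\
$(ii)$ If $K_{\min}>\eta_nR_0$ pointwise, then the curvature operator is positive.\\
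In both cases the normalized Ricci flow converges to a metric of constant positive curvature. Thus $M$ is diffeomorphic to a spherical space form, and to $S^n$ when $\pi_1(M)=0$.}

\medskip\noindent
\textbf{Remark 1.1.} For $n=3$, condition $(i)$ says exactly that the Ricci curvature is positive. So Theorem B contains Hamilton's theorem, and any proof must use an analytic result at least that deep. The convergence theorems of \cite{Br,BS} used in the earlier proofs are built on the invariant cones of \cite{BW}. They require in addition the preservation of nonnegative isotropic curvature under the flow, and further cones derived from it. This second layer disappears from our proof. The algebra that remains is the single average in Lemma 2.1, which serves for both conditions and uses no four-frames.

\medskip
In Section 4, which is not needed for Theorem 1.1, we change the averaging measure and recover Theorem C with a stronger conclusion.

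\medskip\noindent
\textbf{Theorem 1.2.} \emph{Let $M^n$, $n\ge4$, be a compact Riemannian manifold with $K_{\min}>\frac{n(n-1)}{n^2-n+12}R_0$ pointwise. Then the curvature operator is positive, and so $M$ is diffeomorphic to a spherical space form.}

\medskip\noindent
\textbf{Remark 1.2.} The ingredients have precedents. Subtracting a constant curvature tensor to obtain one with nonnegative sectional curvature is a familiar step, used for this problem in \cite{Ge,LMP,Zh}. Averaging curvature over the unit tangent sphere goes back to Berger. The closest use we know is \cite[Section 3]{LMP}, where the trace of the squared Jacobi operator is averaged in order to estimate Weitzenb\"ock operators. The second inequality of Lemma 2.2 is a curvature analogue of the bound $\tr W^2\le(\tr W)^2$ for block-positive matrices, due to Szarek, Werner and \.Zyczkowski \cite{SWZ}. To our knowledge, Lemma 2.1 and the conclusions on the curvature operator in Theorems 1.1 and 1.2 are new.

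\section{Notation and lemmas}

Let $V$ be a Euclidean space with orthonormal basis $e_1,\dots,e_n$. We give $\Lambda^2V$ the inner product for which the $e_i\wedge e_j$, $i<j$, are orthonormal, and we denote its identity operator by $I$. For symmetric operators $A,B$ on $\Lambda^2V$, set $A_{ijkl}=\langle A(e_i\wedge e_j),e_k\wedge e_l\rangle$, so that
$$\tr A=\sum_{i<j}A_{ijij},\qquad \langle A,B\rangle:=\tr(AB)=\frac14\sum_{i,j,k,l}A_{ijkl}B_{ijkl}.$$
We call $A$ an \emph{algebraic curvature operator} if it satisfies the Bianchi identity $A_{ijkl}+A_{jkil}+A_{kijl}=0$. Whether or not it does, its Jacobi operators $A_x$, $x\in V$, and its Ricci tensor are the symmetric matrices
$$(A_x)_{kl}=\sum_{i,j}A_{ikjl}x_ix_j,\qquad (Ric_A)_{ij}=\sum_kA_{ikjk}.$$
Thus $\tr A_x=Ric_A(x,x)$ and $\tr Ric_A=2\tr A$.

We write $K_A\ge0$ if $\langle A(x\wedge y),x\wedge y\rangle\ge0$ for all $x,y\in V$, that is, if every $A_x$ is positive semidefinite. In that case
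\begin{equation}\label{ric}
0\le Ric_A(u,u)\le\tr A\qquad\text{for every unit vector }u.
\end{equation}
Indeed, in a basis with $e_1=u$, the middle term $\sum_jA_{1j1j}$ is part of the sum of nonnegative terms that gives $\tr A$.

\medskip\noindent
\textbf{Lemma 2.1.} \emph{Let $A$ be an algebraic curvature operator and $B$ any symmetric operator on $\Lambda^2V$. If $K_A\ge0$ and $K_B\ge0$, then}
$$-\tfrac13\tr A\,\tr B\le\langle A,B\rangle\le\tr A\,\tr B.$$

\noindent\textbf{Proof.} Put $a=\tr A$, $b=\tr B$ and $\rho=\tr(Ric_A\,Ric_B)$. By \eqref{ric} we have $\rho\le a\tr Ric_B=2ab$. Since $A_x$ and $B_x$ are positive semidefinite,
\begin{equation}\label{psd}
0\le\tr(A_xB_x)\le\tr A_x\,\tr B_x .
\end{equation}
We average over a standard Gaussian vector $x$, for which
\begin{equation}\label{mom}
\E(x_ix_jx_px_q)=\delta_{ij}\delta_{pq}+\delta_{ip}\delta_{jq}+\delta_{iq}\delta_{jp}.
\end{equation}
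The right side of \eqref{psd} is $Ric_A(x,x)Ric_B(x,x)$, so its mean is $4ab+2\rho$. The middle term is $\sum A_{ikjl}B_{pkql}\,x_ix_jx_px_q$, so
\begin{equation}\label{avg}
\E\tr(A_xB_x)=\rho+\sum A_{ikjl}B_{ikjl}+\sum A_{ikjl}B_{jkil}=\rho+6\langle A,B\rangle.
\end{equation}
Here the first sum is $4\langle A,B\rangle$. The second is $2\langle A,B\rangle$, because $B_{jkil}$ is skew in $j,k$ and $A_{ikjl}-A_{ijkl}=A_{jkil}$ by the Bianchi identity. Thus the mean of \eqref{psd} reads
$$-\rho\le6\langle A,B\rangle\le4ab+\rho,$$
and $\rho\le2ab$ gives both inequalities. \hfill$\square$

\medskip\noindent
\textbf{Lemma 2.2.} \emph{The eigenvalues $\lambda_\alpha$ of an algebraic curvature operator $A$ with $K_A\ge0$ satisfy}
$$\lambda_\alpha\ge-\tfrac13\tr A,\qquad \sum_\alpha\lambda_\alpha^2\le(\tr A)^2.$$

\noindent\textbf{Proof.} Apply Lemma 2.1, first with $B$ the orthogonal projection onto a unit eigenvector of $A$, and then with $B=A$. \hfill$\square$

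\section{Manifolds of pinched scalar curvature}

Let $Rm$ be the curvature operator at a point of $M$, normalized so that $Rm=I$ on the unit sphere. With $N=n(n-1)/2$ we have $\tr I=N$ and $\tr Rm=NR_0$.

\medskip\noindent
\textbf{Proof of Theorem 1.1.} (i) Take $A=K_{\max}I-Rm$. Then $K_A\ge0$, and the hypothesis says that
$$\tr A=N(K_{\max}-R_0)<N(1-\sigma_n)K_{\max}.$$
Let $\lambda,\mu$ be the two largest eigenvalues of $A$. If $n\ge4$, then $N(1-\sigma_n)=\frac65$, and Lemma 2.2 gives
$$\lambda+\mu\le\sqrt{2(\lambda^2+\mu^2)}\le\sqrt2\,\tr A\le\tfrac53\tr A<2K_{\max}.$$
If $n=3$, then $N(1-\sigma_3)=2$. Every bivector is decomposable in this dimension, so $A\ge0$ and $\lambda+\mu\le\tr A<2K_{\max}$. In both cases the two smallest eigenvalues of $Rm$ have sum $2K_{\max}-\lambda-\mu>0$.

(ii) Take $A=Rm-K_{\min}I$. Again $K_A\ge0$. Since $\eta_n=N/(N+3)$, the hypothesis says that
$$\tr A=N(R_0-K_{\min})<3K_{\min}.$$
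By Lemma 2.2, every eigenvalue of $Rm$ is at least $K_{\min}-\frac13\tr A>0$.

Under either hypothesis $Rm$ is 2-positive at every point, and Theorem A gives the remaining assertions. \hfill$\square$

\medskip\noindent
\textbf{Remark 3.1.} For $n\ge4$, part (i) used only $\tr A<\sqrt2K_{\max}$. The number $\frac{12}5$ in $\sigma_n$ can therefore be raised to $2\sqrt2$ with the same proof. This does not reach the constant of \cite{CS}.

\section{Manifolds with weaker pinching}

Averaging over the vertices of a cube improves the lower bound in Lemma 2.2 by a factor of two.

\medskip\noindent
\textbf{Lemma 4.1.} \emph{Every eigenvalue of an algebraic curvature operator $A$ with $K_A\ge0$ is at least $-\frac16\tr A$.}

\medskip\noindent
\textbf{Proof.} Let $\omega$ be a unit bivector and $B$ the orthogonal projection onto it. Choose the basis so that $\omega=\sum_rc_r\,e_{2r-1}\wedge e_{2r}$, where $\sum_r c_r^2=1$. Call the indices $2r-1$ and $2r$ partners, and set $w_{2r-1}=w_{2r}=c_r^2$. If $n$ is odd, set $w_n=0$. Then $B_{e_i}$ is $w_i$ times the projection onto the basis vector whose index is the partner of $i$, and is zero if $i$ has no partner. Also $Ric_B=\operatorname{diag}(w_1,\dots,w_n)$.

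Let $x$ be uniformly distributed on $\{-1,1\}^n$. Its fourth moments agree with \eqref{mom}, except that $\E x_i^4$ is $1$ instead of $3$. With $\rho=\tr(Ric_A\,Ric_B)$ as before, \eqref{avg} becomes
\begin{align*}
0\le\E\tr(A_xB_x)&=6\langle A\omega,\omega\rangle+\rho-2\sum_i\tr(A_{e_i}B_{e_i})\\
&=6\langle A\omega,\omega\rangle+\sum_{i<j}(w_i+w_j)A_{ijij}-4\sum_rc_r^2A_{2r-1,2r,2r-1,2r}.
\end{align*}
The total coefficient of $A_{ijij}$ in the last two sums is $-2w_i\le0$ if $i,j$ are partners, and $w_i+w_j\le1$ otherwise. Since $A_{ijij}\ge0$, we get $0\le6\langle A\omega,\omega\rangle+\tr A$. \hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem 1.2.} For $A=Rm-K_{\min}I$, the hypothesis says that $\tr A<6K_{\min}$. By Lemma 4.1, every eigenvalue of $Rm$ is at least $K_{\min}-\frac16\tr A>0$, and Theorem A applies. \hfill$\square$

\medskip
The tensor used by Ge \cite{Ge} to test Theorem C shows that these constants are optimal as pointwise statements.

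\medskip\noindent
\textbf{Example 4.1.} The curvature operator $Rm$ of $\mathbb CP^2$, scaled so that $1\le K\le4$, has eigenvalues $6,2,2,2,0,0$. For $n\ge4$, let $A$ be the extension of $Rm-I$ by zero from $\Lambda^2\mathbb R^4$ to $\Lambda^2\mathbb R^n$. Then $K_A\ge0$, $\tr A=6$, and $-1$ is an eigenvalue of $A$, so equality holds in Lemma 4.1. The algebraic curvature operator $I+A$ satisfies $K_{\min}=1=\frac{n(n-1)}{n^2-n+12}R_0$, and it is not positive.

\begin{thebibliography}{99}

\bibitem{BW} C. B\"ohm and B. Wilking, Manifolds with positive curvature operators are space forms, \emph{Ann. of Math.} \textbf{167} (2008), 1079--1097.

\bibitem{Br} S. Brendle, A general convergence result for the Ricci flow in higher dimensions, \emph{Duke Math. J.} \textbf{145} (2008), 585--601.

\bibitem{BS} S. Brendle and R. Schoen, Manifolds with $1/4$-pinched curvature are space forms, \emph{J. Amer. Math. Soc.} \textbf{22} (2009), 287--307.

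\bibitem{Chen} H. Chen, Pointwise $1/4$-pinched 4-manifolds, \emph{Ann. Global Anal. Geom.} \textbf{9} (1991), 161--176.

\bibitem{CS} Q. Cui and L. Sun, Some differentiable sphere theorems, \emph{Calc. Var. Partial Differential Equations} \textbf{58} (2019); see also arXiv:1708.09618.

\bibitem{Ge} J. Ge, Sharp Weitzenb\"ock and PIC2 estimates from sectional-scalar curvature pinching, arXiv:2607.18216.

\bibitem{GX} J.-R. Gu and H.-W. Xu, The sphere theorems for manifolds with positive scalar curvature, \emph{J. Differential Geom.} \textbf{92} (2012), 507--545; numbering as in arXiv:1102.2424.

\bibitem{H1} R. Hamilton, Three-manifolds with positive Ricci curvature, \emph{J. Differential Geom.} \textbf{17} (1982), 255--306.

\bibitem{H2} R. Hamilton, Four-manifolds with positive curvature operator, \emph{J. Differential Geom.} \textbf{24} (1986), 153--179.

\bibitem{Li} X. Li, Sectional curvature, isotropic curvature, and Yau's pinching problem, arXiv:2508.21661.

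\bibitem{LMP} X. Li, E. Matinpour and P. Petersen, Yau's pinching problem and vanishing of Betti numbers, arXiv:2611.27950.

\bibitem{NW} L. Ni and B. Wilking, Manifolds with $1/4$-pinched flag curvature, \emph{Geom. Funct. Anal.} \textbf{20} (2010), 571--591.

\bibitem{SWZ} S. Szarek, E. Werner and K. \.Zyczkowski, Geometry of sets of quantum maps: a generic positive map acting on a high-dimensional system is not completely positive, \emph{J. Math. Phys.} \textbf{49} (2008), 032113.

\bibitem{Yau} S.-T. Yau, Open problems in geometry, \emph{Proc. Sympos. Pure Math.} \textbf{54}, Part 1, Amer. Math. Soc., 1993, 1--28.

\bibitem{Zh} S. Zhang, Weitzenb\"ock curvature estimates in arbitrary degree and sectional-scalar curvature pinching, arXiv:2611.30479.

\end{thebibliography}
\end{document}
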